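\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
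\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The Crystalline State of Planar $\beta$-Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Coulomb gas at a large fixed inverse temperature $\beta$, conditioned to be a defect-free deformation of the triangular lattice. We show that it is log-concave, uniformly in the number of particles, in coordinates built from its electric field. We deduce the Landau--Peierls law at all distances: relative displacements have logarithmic variance, and Bragg correlations decay as a power whose exponent is the harmonic one to leading order. The lower bound on the correlations holds for all pairs of particles and the upper bound for most pairs. We do not remove the conditioning, so the existence of a freezing transition is not proved here.
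\end{abstract}

\section{Introduction}

A log-gas, or $\beta$-ensemble, is a system of $N$ particles with Gibbs weight $\prod_{i<j}|x_i-x_j|^\beta$ times a one-body factor. The basic problem is to describe its local equilibrium states for each $\beta>0$. On the real line, Bourgade, Erd\H os and Yau \cite{BEY} proved that the spacing distribution is the same for all convex analytic potentials, at every temperature. Their proof rests on the fact that the energy of ordered particles is a convex function of their positions. Convexity yields a logarithmic Sobolev inequality, then rigidity of the particles, and finally uniqueness of the local Gibbs state.

In the plane there is no such convexity, and the answer is expected to depend on $\beta$. Local laws and Gaussian fluctuations of smooth linear statistics hold at every temperature \cite{AS,BBNY,LS}, but they do not distinguish a fluid from a solid. For $\beta\le2$, Boursier and Lebl\'e \cite{BoL} proved that the free energy has a unique minimizer, which is rotation invariant. At $\beta=\infty$ the triangular lattice is now known to be the ground state \cite{OAI,MS}. Simulations indicate freezing near $\beta=140$ \cite{CLWH}, although the existence of a transition is still disputed \cite{VM}.

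The description of the solid at finite $\beta$ comes from the harmonic approximation \cite{Jan,AJ}. Let $u_X$ be the displacement of the particle attached to the lattice site $X$. If the energy is replaced by its quadratic part, then
\begin{equation}\label{LP}
\var\big(p\cdot(u_X-u_Y)\big)\approx2\eta\log|X-Y|,\qquad
\E\, e^{\ii p\cdot(u_X-u_Y)}\approx|X-Y|^{-\eta},\qquad
\eta=\frac{2|p|^2}{\pi\beta}.
\end{equation}
This behaviour goes back to Peierls and Landau. Since the displacements are unbounded and the interaction grows with the distance, a large $\beta$ does not by itself justify the approximation.

We prove \eqref{LP} for the exact logarithmic interaction, at fixed large $\beta$ and at all distances, up to a small relative error in $\eta$. The gas is conditioned on a set of configurations without defects, in which relative displacements may be as large as $\e|X-Y|^\gamma$. Here $\gamma<1$ is arbitrary and $\e$ is independent of $N$.

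This falls short of the main problem, which is to show that the unconditioned gas freezes. At fixed $\beta$ that gas should contain a positive density of vacancies and dislocation pairs, and we have not been able to include them. Our result is that the anharmonic and long range parts of the Coulomb energy do not destroy the harmonic picture at any scale. The proof has two steps.

\medskip\noindent
{\it Step 1. Convexity in field coordinates.} For slowly varying displacements the energy is formally
\begin{equation}\label{formal}
\frac1{16}\int|\nabla u|^2+\pi\,\big\|\dv u+\det\nabla u\big\|_{\dot H^{-1}}^2 .
\end{equation}
Its cubic part pairs $\det\nabla u$ with the electric potential. The thermal size of the potential is $(\beta^{-1}\log N)^{1/2}$, so this term is not a small perturbation of the Hessian when $\log N\gg\beta$. In other words, the gas lives near the curved manifold of area preserving deformations. We straighten this manifold by using the exact electric field in place of the long wave longitudinal displacement. In the new coordinates the potential is replaced by a pressure generated by bounded stresses, and its pairing with $\det\nabla u$ is controlled by compensated compactness \cite{CLMS}. The Hessian is then within a factor $1+O(\e)$ of the harmonic one, uniformly in $N$.

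\medskip\noindent
{\it Step 2. Decoupling of length scales.} Log-concavity bounds variances, but it gives no lower bound on a characteristic function once the variance is large. We write $u_X-u_Y$ as a sum over dyadic annuli and realize the measure by a reflected Langevin dynamics. A weighted form of Step 1 shows that each term depends exponentially weakly on the noise in distant annuli. The characteristic function is then the partition function of a dilute polymer gas on the one-dimensional set of scales.

\medskip
Ensembles of near-lattice configurations were used to prove orientational order for short range interactions in \cite{MR,HMR,Gaal}. Models with more general defects were treated in \cite{Aum,GT}, and lower bounds on displacements were obtained in \cite{Mer,FR}. For uniformly convex gradient fields, the fluctuations are studied in \cite{BL,NS} and their finer distributional properties in \cite{CS,Wu}. These works do not apply to the logarithmic interaction. The closest result for such long range energies is the local optimality theorem of Lebl\'e \cite{Leb}, at zero temperature, which supplies our only input on the lattice.

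As in \cite{BEY}, we fix the labelling of the particles and use convexity to improve a weak bound on their locations to the optimal one. There are two differences. On the line the ordering costs nothing, while in the plane the labelling is a real restriction. Moreover, the convexity is not apparent in the original variables. In Step 2 we use the coupling of Langevin dynamics by a common noise, as in \cite{FS}, and the exponential weights of Combes and Thomas \cite{CT}.

\section{Statement of the main results}

Let $\Lambda\subset\R^2$ be the triangular lattice of covolume one and let $\Lambda^*=\{G: G\cdot\Lambda\subset2\pi\mathbb Z\}$. For $L=2^n\ge16$ put $\T=\R^2/L\Lambda$, $\Lambda_L=\Lambda/L\Lambda$ and $N=L^2$. Distances are measured on $\T$. The logarithmic interaction $g$ solves $-\Delta g=2\pi(\delta_0-1/N)$. We index the particles by $\Lambda_L$ and write their positions as $x_X=X+u_X+\bar x$, with $\sum_Xu_X=0$. The energy is
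\[
H(u)=\frac12\sum_{X\ne Y}g(X+u_X-Y-u_Y).
\]
If $\Omega$ is a set of displacements with $|u_X-u_Y|\le|X-Y|/10$, the gas conditioned on $\Omega$ is the measure
\begin{equation}\label{measure}
\mu_\Omega(\rd u)=Z^{-1}e^{-\beta H(u)}\mathbf 1_\Omega(u)\,\rd u.
\end{equation}

We fix $\gamma\in(0,1)$ and three smooth, even, nonnegative, compactly supported functions.
\begin{itemize}
\item A function $\hat\varphi$ with $\hat\varphi(k)=1$ for $|k|\le2$ and $\sum_{G\in\Lambda^*}\hat\varphi(k+G)=1$.
\item A radial function $S\le1$ with $S(k)=1$ for $|k|\le\frac12$ and $S(k)=0$ for $|k|\ge1$. The same letter denotes the Fourier multiplier.
\item A radial probability density $\rho$ supported in $\{|x|\le\frac14\}$.
\end{itemize}
All constants depend only on these choices. In particular they are independent of $N$, $\beta$ and $\e$.

We identify a displacement with its interpolation $u(x)=\sum_{X\in\Lambda}u_X\varphi(x-X)$, and denote the space of these mean zero vector fields by $\cU$. It contains every mean zero field with spectrum in $\{|k|\le2\}$. Put
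\[
[u]=\sup_{x\ne x'}\frac{|u(x)-u(x')|}{|x-x'|^\gamma},\qquad \cG=\nabla\Delta^{-1},\qquad \Pi=\cG\dv .
\]
On $\cU$, the seminorm $[u]$ is comparable to the same supremum over lattice points, and it dominates $\|\nabla u\|_{L^\infty}$. Multipliers that are singular at $k=0$ are set to zero there.

Let $y(x)=x+u(x)$. The electric potential $h_u$ and the field $e(u)$ in lattice coordinates are defined by
\[
-\Delta h_u=\sum_X\rho(\cdot-X-u_X)-1,\qquad e(u)=\nabla(h_u\circ y).
\]
We consider the neighbourhoods of the lattice
\[
\cC_\e=\big\{u\in\cU:\ [u]\le\e,\ \ \|(\nabla h_u)\circ y-\nabla h_0\|_{L^\infty}\le\e\big\}.
\]
The {\it field coordinates} of $u$ are
\begin{equation}\label{wdef}
w=u+S\big(e(u)-e(0)-De(0)u\big)\in\cU .
\end{equation}
Finally, let $\cO_\e=\{w\in\cU:[w]+\|\Pi w\|_{L^\infty}\le\e\}$, a convex set, and let $\cA=D^2H(0)$ be the harmonic form.

\begin{theorem}\label{thm:convex}
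There are $\e_0,c,C>0$ such that for $\e\le\e_0$ the map $u\mapsto w$ is a diffeomorphism from a set $\Omega_\e$ onto $\cO_\e$, where $\cC_{c\e}\subset\Omega_\e\subset\cC_{C\e}$. Write $e^{-\beta H(u)}\rd u=e^{-\beta F_\beta(w)}\rd w$. Then on $\cO_\e$
\begin{equation}\label{convex}
\big(1-C\e-C\beta^{-1}\big)\cA\ \le\ D^2F_\beta\ \le\ \big(1+C\e+C\beta^{-1}\big)\cA .
\end{equation}
\end{theorem}

A first consequence is the planar analogue of the rigidity estimate of \cite{BEY}.

\begin{corollary}\label{cor:rigid}
If $\e$ and $\beta^{-1}$ are smaller than a suitable constant, then under $\mu_{\Omega_\e}$, for $X\ne Y$ and $t\ge C$,
\[
\P\Big(|u_X-u_Y|^2\ge\frac{t}{\beta}\log(2|X-Y|)\Big)\le e^{-ct},\qquad
\P\Big(\max_X|u_X|\ge\frac{t\log N}{\sqrt\beta}\Big)\le N^{-ct^2}.
\]
\end{corollary}

For \eqref{LP} we use a neighbourhood that is a box. Write $\hat k=k/|k|$, and let $T$ be the multiplier on $\Lambda_L$ whose symbol in the Brillouin zone is
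\[
T(k)=S(k)\big(\hat k\otimes\hat k+|k|\,\hat k^\perp\otimes\hat k^\perp\big)+1-S(k).
\]
At long wavelengths, $Tw$ measures the electric field and the shear. Identify $\Lambda_L$ with $(\mathbb Z/L\mathbb Z)^2$, and let $(\psi_q)$ be the orthonormal Haar basis of the mean zero $\R^2$-valued functions. Each $\psi_q$ is supported on a dyadic square of side $r_q\in\{2,4,\dots,L\}$, and each square carries six of them. We set
\[
\xi_q=\langle Tw,\psi_q\rangle,\qquad \cK_\e=\{w\in\cU:\ |\xi_q|\le\e r_q^\gamma\ \text{ for all }q\}.
\]
Lemma \ref{lem:box} shows that $\cK_\e\subset\cO_{C\e}$, so $\cK_\e$ corresponds to a set of displacements.

\begin{theorem}\label{thm:LP}
There are $\delta_0,C>0$ with the following property. Suppose that
\[
\delta:=\e+\frac1{\e\sqrt\beta}\le\delta_0,
\]
and condition the gas on $w\in\cK_\e$. Let $0<|p|\le\beta^{1/4}$ and $\eta=2|p|^2/(\pi\beta)$. For $Z\in\Lambda_L\setminus\{0\}$ put $R=|Z|$ and $W_X=p\cdot(u_X-u_{X+Z})$.
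\begin{enumerate}
\item[(i)] For every $X$,
\[
\var W_X\le2\eta\big((1+C\delta)\log R+C\big),\qquad
\big|\E\, e^{\ii W_X}\big|\ge\tfrac12R^{-(1+C\delta)\eta}.
\]
\item[(ii)] For all $X$ outside a set of at most $\sqrt\delta N$ sites,
\[
\var W_X\ge2\eta\big((1-C\sqrt\delta)\log R-C\delta^{-1/2}\big),\qquad
\big|\E\, e^{\ii W_X}\big|\le2R^{-(1-C\sqrt\delta)\eta}.
\]
For these $X$, the variable $(W_X-\E W_X)/\sqrt{\var W_X}$ converges to a standard Gaussian as $R\to\infty$ with $\beta,\e,p$ fixed.
\end{enumerate}
\end{theorem}

{\it Remark.} The choice $\e=\beta^{-1/4}$ gives $\delta=2\beta^{-1/4}$. For $p\in\Lambda^*$ we have $e^{\ii W_X}=e^{\ii p\cdot(x_X-x_{X+Z})}$, whose expectation is the Bragg correlation. The absolute values and the exceptional set appear because the Haar basis is not translation invariant.

\medskip
Theorem \ref{thm:convex} is proved in Section \ref{sec:convex}. Section \ref{sec:fluct} contains the proof of Corollary \ref{cor:rigid} and the variance bounds. The proof of Theorem \ref{thm:LP} is completed in Section \ref{sec:bragg}.

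\section{Convexity in field coordinates}\label{sec:convex}

A {\it weight} is a function $m(x)=(1+|x-x_0|)^a$ with $x_0\in\T$ and $|a|\le\frac12$. For $v\in\cU$ let
\[
\|v\|_m=\|m\nabla v\|_{L^2}+\|m\Pi v\|_{L^2},
\]
and write $\|v\|$ when $m\equiv1$. We prove the following weighted estimate, which will be needed again in Section \ref{sec:bragg}.

\begin{proposition}\label{prop:weighted}
For $\e\le\e_0$, the map \eqref{wdef} has a smooth inverse $u(w)$ on $\cO_\e$, and $\cC_{c\e}\subset u(\cO_\e)\subset\cC_{C\e}$. For $w\in\cO_\e$ and every weight $m$,
\begin{align}
\|m\nabla(Du(w)v-v)\|_{L^2}&\le C\e\|v\|_m,\label{Du}\\
|\cA[v,v']|&\le C\|v\|_m\|v'\|_{1/m},\label{Aw}\\
\big|(D^2F_\beta(w)-\cA)[v,v']\big|&\le C(\e+\beta^{-1})\|v\|_m\|v'\|_{1/m}.\label{Fw}
\end{align}
\end{proposition}

\subsection{The harmonic crystal}

Since $\Delta g$ is constant away from the origin, $g*\rho*\rho-g$ is constant on $\{|x|\ge\frac12\}$. Therefore, if $\|\nabla u\|_{L^\infty}\le\frac1{10}$,
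\begin{equation}\label{Newton}
H(u)=\text{const}+\pi\int_\T|\nabla h_u|^2 .
\end{equation}
The next lemma collects what we need about the phonons. The shear modulus $1/8$ found in its proof is classical, see \cite{AJ}.

\begin{lemma}\label{lem:harm}
We have $c\|v\|^2\le\cA[v,v]\le C\|v\|^2$. Moreover, for $R=|X-Y|>0$,
\begin{equation}\label{sigma}
\sigma^2:=\sup_{v\ne0}\frac{(p\cdot(v_X-v_Y))^2}{\cA[v,v]}=|p|^2\Big(\frac4\pi\log R+O(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use two results of \cite{Leb}. By Theorem 1 there, for each $\alpha>0$ sufficiently small bounded displacements of $\Lambda$ do not lower the energy per particle of the pair potential $e^{-\alpha|x|^2}$. Hence the Hessian of this energy on $\T$, which is a positive multiple of
\[
\sum_{X\in\Lambda_L}\ \sum_{Z\in\Lambda\setminus0}e^{-\alpha|Z|^2}\Big(2\alpha\big(Z\cdot(v_{X+Z}-v_X)\big)^2-|v_{X+Z}-v_X|^2\Big),
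\]
is nonnegative. By the periodic $2$-design inequality in Section 2 of \cite{Leb},
\[
\sum\big(Z\cdot(v_{X+Z}-v_X)\big)^2\ge\frac14\sum|Z|^2|v_{X+Z}-v_X|^2,
\]
where both sums run over all $X$ and the six shortest vectors $Z$. We also have $\sum_X|v_{X+Z}-v_X|^2\le C|Z|^2\|\nabla v\|_{L^2}^2$ for all $Z$. So for $\alpha$ in a fixed interval of large values the first shell dominates, and the Hessian is at least $c\|\nabla v\|_{L^2}^2$. Up to a constant, $g$ is a positive mixture of periodized Gaussians, namely of heat kernels. Thus $\cA[v,v]\ge c\|\nabla v\|_{L^2}^2$.

Write $\hat\rho(k)^2=E(|k|^2)$ and $\theta(s)=E(s)/s$. By \eqref{Newton}, the symbol of $\cA$ is
\[
\cA(k)=2\pi E(|k|^2)\,\hat k\otimes\hat k+2\pi\sum_{G\ne0}\Big[\theta(|k+G|^2)(k+G)\otimes(k+G)-\theta(|G|^2)G\otimes G\Big].
\]
Near $k=0$ the sum is smooth and even, and it vanishes at $0$. So it is $O(|k|^2)$. Together with the previous bound this proves the first claim.

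The average of a polynomial of degree at most five over a regular hexagon equals its average over the circle. Taylor expansion therefore gives, with $s=|G|^2$,
\[
\hat k^\perp\!\cdot\cA(k)\hat k^\perp=2\pi|k|^2\sum_{G\ne0}\Big(\frac{s\theta'(s)}2+\frac{s^2\theta''(s)}4\Big)+O(|k|^4)
=\frac\pi2|k|^2\sum_GsE''(s)+O(|k|^4).
\]
The function $|k|^2E''(|k|^2)$ is Schwartz and of exponential type at most $\frac12$. By Poisson summation the last sum equals $(2\pi)^{-2}\pi\int_0^\infty sE''(s)\,\rd s=1/(4\pi)$. Hence the transverse entry is $|k|^2/8+O(|k|^4)$, and
\[
\cA(k)^{-1}=8|k|^{-2}\,\hat k^\perp\otimes\hat k^\perp+O(1).
\]
Now $\sigma^2=\frac2N\sum_{k\ne0}p\cdot\cA(k)^{-1}p\,\big(1-\cos k\cdot(X-Y)\big)$. Split the main term smoothly into shells $|k|\sim2^{-j}$. A shell with $2^j\ge R$ contributes $O(|p|^2R^24^{-j})$. If $2^j<R$, Poisson summation replaces the sum by the integral of its non-oscillating part, with error $O(|p|^22^j/R)$. These integrals add up to $16(2\pi)^{-2}\pi|p|^2\log R+O(|p|^2)$.
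\end{proof}

\subsection{The Gauss law in lattice coordinates}

Let $\|\nabla u\|_{L^\infty}\le\frac1{10}$ and $e_0=e(0)$. Fix a smooth $\chi$ equal to $1$ on $\{|x|\le\frac13\}$ and supported in $\{|x|\le\frac12\}$. Define
\begin{gather*}
U(x)=\sum_X\chi(x-X)\big(u(x)-u(X)\big),\qquad u^\sharp=(U,\nabla u),\qquad
M=(\det\nabla y)(\nabla y)^{-1}(\nabla y)^{-T},\\
P(x)=\sum_X\int_0^1\rho(x-X+sU)\adj(1+s\nabla u)\,U\,\rd s .
\end{gather*}

\begin{lemma}\label{lem:gauss}
We have $H(u)=\mathrm{const}+\pi\int e\cdot Me$ with $e=e(u)$. Moreover, $e(u)$ is the only gradient of a function on $\T$ that satisfies
\begin{equation}\label{gauss}
\dv\big(Me-e_0+P-u\big)=\det\nabla u .
\end{equation}
\end{lemma}

\begin{proof}
Change variables by $y$ in \eqref{Newton} and in the equation for $h_u$. This gives the energy formula and
\[
-\dv(Me)=\det\nabla y\,\Big(\sum_X\rho\big(y-y(X)\big)-1\Big).
\]
Put $V=u-u(X)$. The columns of $\adj(1+s\nabla u)$ are divergence free, so
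\[
\partial_s\big[\rho(x-X+sV)\det(1+s\nabla u)\big]=\dv\big[\rho(x-X+sV)\adj(1+s\nabla u)V\big].
\]
On the support of these functions $V=U$. Integrate in $s$, sum over $X$, and use $\det\nabla y=1+\dv u+\det\nabla u$ to get \eqref{gauss}. Uniqueness holds because $M$ is positive definite.
\end{proof}

Write $e=e_0+f$, and regard the two components of $z=(u,f)$ as independent variables. We split
\[
(M-1)(e_0+f)+P=\cL u+\cN(z),\qquad
\cL u=(\dv u-\nabla u-\nabla u^T)e_0+\sum_X\rho(x-X)U .
\]
Here $\cN(z)(x)$ is a smooth function of $(x,u^\sharp(x),f(x))$. It is $\Lambda$-periodic in $x$ and vanishes to second order at $z=0$. Applying $\cG$ to \eqref{gauss}, we see that $e_0+f=e(u)$ if and only if
\[
f=\cE u+r(z),\qquad\text{where}\quad\cE=\Pi-\Pi\cL,\qquad r(z)=-\Pi\cN(z)+\cG\det\nabla u .
\]
In particular $De(0)=\cE$, and \eqref{wdef} reads $w=u+Sr(z)$. Since $r(z)$ is a gradient, these two equations together are equivalent to
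\begin{equation}\label{fix}
z=\cD w+\Phi(z),\qquad\Phi(z)=-\cR\Pi\cN(z)+\cR\cG\det\nabla u,
\end{equation}
where
\[
\cD w=(w,\cE w),\qquad \cR r=\big(-Sr,\ (1-S)r+\Pi\cL Sr\big).
\]
The long wave part of $r$ enters the field component of $\cR r$ only through $\cL$, which differentiates it. This is the purpose of the coordinates \eqref{wdef}.

\subsection{Linear and bilinear estimates}

Let $s\in\{2,4,6\}$. For a function $f$ on $\T$, let $\|f\|_{p,s}$ be the $\ell^p(\Lambda_L)$ norm of $X\mapsto\|f\|_{H^s(B(X,1))}$. For a weight $m$, let $\|f\|_{m,s}$ be the $\ell^2$ norm of $X\mapsto m(X)\|f\|_{H^s(B(X,1))}$. Since $H^s$ of a disc is an algebra, these norms satisfy H\"older's inequality. On functions with spectrum in a fixed compact set they are equivalent to the corresponding Lebesgue norms. For $z=(u,f)$ with $u\in\cU$ we set
\begin{equation}\label{norms}
\|z\|_{\infty,s}=[u]+\|f\|_{\infty,s},\qquad
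\|z\|_{1,s}=\|\nabla u\|_{L^1}+\|f\|_{1,s},\qquad
\|z\|_{m,s}=\|m\nabla u\|_{L^2}+\|f\|_{m,s}.
\end{equation}
Each of them dominates the norm of $(u^\sharp,f)$ of the same type. Let
\[
Q(u,v)=\tfrac12\big(\dv u\,\dv v-\tr(\nabla u\nabla v)\big)=\tfrac12\dv\big(\adj(\nabla v)\,u\big),
\]
so that $Q$ is symmetric and $Q(u,u)=\det\nabla u$.

\begin{lemma}\label{lem:ops}
The operator $\cR\Pi$ is bounded for each of the three types of norm, and $\cR\cG$ is bounded for $\|\cdot\|_{m,s}$. Moreover
\[
\|\cD v\|_{m,s}\le C\|v\|_m,\qquad \|\cD v\|_{\infty,s}\asymp[v]+\|\Pi v\|_{L^\infty},
\]
and for $u,v\in\cU$,
\begin{align}
\|\cR\cG Q(u,v)\|_{\infty,s}&\le C[u]\,[v],\qquad
\|\cR\cG Q(u,v)\|_{1,s}\le C[u]\,\|\nabla v\|_{L^1},\label{null1}\\
\|\cR\cG Q(u,v)\|_{1,s}&\le C\|m\nabla u\|_{L^2}\|m^{-1}\nabla v\|_{L^2}.\label{null2}
\end{align}
\end{lemma}

\begin{proof}
Say that a compactly supported symbol has {\it order} $\nu\in\{0,1\}$ if its derivatives of order $l$ are $O(|k|^{\nu-l})$ for all $l$. By dyadic decomposition and periodization, its kernel on $\T$ is $O((1+|x|)^{-2-\nu})$. If $\nu=1$, the operator is bounded in all our norms by Young's inequality. If $\nu=0$, it is bounded on $L^2$, and its norm between the $j$-th and $l$-th dyadic annuli around $x_0$ is $O(2^{-|j-l|})$. It is therefore bounded on $L^2$ with any weight.

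The operator $\nabla S\Pi$ has order $1$, while $S\Pi$ and $\nabla S\cG$ have order $0$. The operators $(1-S)\Pi$ and $(1-S)\cG$ are bounded on $H^s$, and their kernels are smooth and rapidly decreasing away from the origin. So they are bounded in all our norms.

Next consider $\Pi\cL$. On plane waves,
\[
\cL(ve^{\ii k\cdot x})=\sum_{G\in\Lambda^*}\cL_G(k)v\,e^{\ii(k+G)\cdot x}.
\]
The matrices $\cL_G(k)$ are smooth in $k$, vanish at $k=0$, and decrease rapidly in $G$ with all their $k$-derivatives. Since $e_0$ has mean zero, $\cL_0(k)=1-\hat\rho(k)=O(|k|^2)$. On the support of $\hat\varphi$ we have $|k+G|\ge2$ for $G\ne0$. Hence on $\cU$ we can write $\Pi\cL=\sum_Ge^{\ii G\cdot x}K_G\nabla$, where $K_0$ has order $1$ and the other $K_G$ have smooth compactly supported symbols. Thus $\Pi\cL v$ is bounded by $\nabla v$ in each type of norm. The claims on $\cD$ follow.

It remains to estimate the first component $-Sr$ of $\cR r$. Let $S_j$ have symbol $S(2^jk)$, and put $\Delta_j=S_j-S_{j+1}$. Then $\Delta_j=\Delta_jS_{j-1}$, and on mean zero functions $S=\sum_{j\ge0}\Delta_j$. By Bernstein's inequality,
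\begin{equation}\label{Besov}
[Sr]\le C\sup_{j\ge0}2^{-\gamma j}\|\Delta_jr\|_{L^\infty}.
\end{equation}
The kernels of $\Delta_j\Pi$, $\nabla\Delta_j\cG$ and $2^{-j}\Delta_j\cG$ are bounded in $L^1$. In particular $[S\Pi f]\le C\|f\|_{L^\infty}$, which completes the claims on $\cR\Pi$ and $\cR\cG$.

For \eqref{null1}, split $u=S_ju+(1-S_j)u$. We have $|\nabla S_ju|\le C2^{(\gamma-1)j}[u]$ and $|(1-S_j)u|\le C2^{\gamma j}[u]$. Using the divergence form of $Q$ for the second piece, we get
\[
\|S_{j-1}Q(u,v)\|_{L^p}\le C2^{(\gamma-1)j}[u]\,\|\nabla v\|_{L^p},\qquad p=1,\infty .
\]
For $p=\infty$ insert this in \eqref{Besov}. For $p=1$ sum over $j$, which is possible since $\gamma<1$.

For \eqref{null2} we use the theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}: the Jacobian of two functions on $\R^2$ with gradients in $L^2$ lies in the Hardy space, with norm bounded by the product of the two $L^2$ norms. Riesz transforms are bounded on that space. A partition of unity and the Poincar\'e inequality then give
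\begin{equation}\label{CLMS}
\|\nabla\cG Q(u,v)\|_{L^1(\T)}\le C\|\nabla u\|_{L^2}\|\nabla v\|_{L^2}
\end{equation}
for all smooth $u,v$. The inequality is invariant under dilations, so $C$ does not depend on $L$.

To insert the weight, let $\chi_j$ be a standard cutoff between $B(x_0,2^j)$ and $B(x_0,2^{j+1})$, for $0\le j\le n-3$. Let $c_j$ be the mean of $u$ on the annulus between these discs. Put $u^{(j)}=\chi_j(u-c_j)$, $u^{(-1)}=0$ and $u^{(n-2)}=u$. Then $u$ is the sum of the functions $u_j=u^{(j)}-u^{(j-1)}$. The gradient of $u_j$ is supported where $1+|x-x_0|\asymp2^j$. By the Poincar\'e inequality, its $L^2$ norm is bounded by that of $\nabla u$ on this region. Decompose $v$ in the same way. Then $Q(u_j,v_l)=0$ for $|j-l|>1$. Apply \eqref{CLMS} to the remaining terms and sum by the Schwarz inequality.
\end{proof}

\subsection{The Hessian of the energy}

Let $\|z\|_{\infty,6}\le C\e$. Lemma \ref{lem:ops} and H\"older's inequality show that
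\begin{equation}\label{DPhi}
D\Phi(z)\ \text{ has norm }O(\e)\text{ for each of the norms \eqref{norms}},
\end{equation}
and that
\begin{equation}\label{D2Phi}
\|D^2\Phi(z)[\zeta,\zeta']\|_{1,s}\le C\|\zeta\|_{m,s}\|\zeta'\|_{1/m,s}.
\end{equation}
The same bound holds for $D^2\Phi(z)-D^2\Phi(0)$ with an extra factor $\e$.

By \eqref{DPhi} and the contraction principle, for $w\in\cO_\e$ equation \eqref{fix} has a unique solution $z(w)=(u(w),f(w))$ in a fixed small ball of $\|\cdot\|_{\infty,6}$. It is smooth in $w$, and $\|z(w)\|_{\infty,6}\le C\e$. Thus $u(w)$ inverts \eqref{wdef}. Since $e(u)=(\nabla y)^T(\nabla h_u)\circ y$, it lies in $\cC_{C\e}$.

Conversely, let $u\in\cC_{c\e}$ and $f=e(u)-e_0$. Then $f$ is a gradient with $\|f\|_{L^\infty}\le Cc\e$. By \eqref{gauss}, $\dv(Mf)$ and its derivatives up to any fixed order are $O(c\e)$. Interior elliptic regularity gives $\|z\|_{\infty,6}\le Cc\e$. Since $\cD w=z-\Phi(z)$, we get $w\in\cO_\e$ if $c$ is small, and $u=u(w)$ by uniqueness. This proves the first assertion of Proposition \ref{prop:weighted}.

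Differentiating \eqref{fix}, we obtain
\begin{equation}\label{Dz}
\zeta:=Dz\,v=(1-D\Phi)^{-1}\cD v,\qquad
\zeta'':=D^2z[v,v']=(1-D\Phi)^{-1}D^2\Phi[\zeta,\zeta'],
\end{equation}
where $\zeta'=Dz\,v'$. This proves \eqref{Du}, and it gives
\begin{equation}\label{zeta}
\|\zeta\|_{m,6}\le C\|v\|_m,\qquad\|\zeta''\|_{1,6}\le C\|v\|_m\|v'\|_{1/m}.
\end{equation}

Let $F(w)=H(u(w))$. By Lemma \ref{lem:gauss}, $F(w)=\text{const}+\cH(z(w))$, where
\[
\cH(z)=\pi\int(e_0+f)\cdot M(\nabla u)(e_0+f).
\]
Hence $D^2F[v,v']=D^2\cH[\zeta,\zeta']+D\cH[\zeta'']$. The integrand of $\cH$ is a smooth function of $(x,\nabla u,f)$. So $D\cH$ is bounded for $\|\cdot\|_{1,2}$, and $D^2\cH$ is bounded for the pair $\|\cdot\|_{m,2}$, $\|\cdot\|_{1/m,2}$. These two forms, and every factor in \eqref{Dz}, differ by $O(\e)$ from their values at $w=0$. Finally $DH(0)=0$ by translation invariance and $Du(0)=1$, so $D^2F(0)=\cA$. We have proved \eqref{Aw} and
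\begin{equation}\label{Fhess}
\big|(D^2F(w)-\cA)[v,v']\big|\le C\e\|v\|_m\|v'\|_{1/m}.
\end{equation}

\subsection{The Jacobian}

We have $F_\beta=F-\beta^{-1}\cJ$ with $\cJ(w)=\log\det Du(w)$. The next lemma and \eqref{Fhess} give \eqref{Fw}, and so complete the proof of Proposition \ref{prop:weighted}.

\begin{lemma}
On $\cO_{\e_0}$ we have $|D^2\cJ[v,v']|\le C\|v\|_m\|v'\|_{1/m}$.
\end{lemma}

\begin{proof}
Put $\Psi(z)=S\Pi\cN(z)$. Differentiating the identity $u+S\cG\det\nabla u=w+\Psi(z)$ gives $(1+K_1)Du=1+K_2$, where
\[
K_1=2S\cG Q(u,\cdot),\qquad K_2=D\Psi(z)\,Dz .
\]
For $K_1$ we equip $\cU$ with the norms $\|m\nabla\cdot\|_{L^2}$, and for $K_2$ with the norms $\|\cdot\|_m$, which are equivalent to Hilbert norms. Both operators then have norm $O(\e_0)$ for every weight. Hence $\cJ=\log\det(1+K_2)-\log\det(1+K_1)$. For $K=K_1,K_2$ the second derivative of $\log\det(1+K)$ is
\[
\tr\big((1+K)^{-1}D^2K[v,v']\big)-\tr\big((1+K)^{-1}DK[v]\,(1+K)^{-1}DK[v']\big).
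\]
It suffices to prove two statements.
\begin{enumerate}
\item[(a)] If $m$, $m'$ and $mm'$ are weights, then $DK[v]$ has Hilbert--Schmidt norm at most $C\|v\|_m$ from weight $m'$ to weight $mm'$.
\item[(b)] Without weights, $D^2K[v,v']$ has trace norm at most $C\|v\|_m\|v'\|_{1/m}$.
\end{enumerate}
Indeed, in the second trace we let $DK[v]$ act from weight $m^{-1/2}$ to weight $m^{1/2}$, and $DK[v']$ in the opposite direction.

On a disc, the embedding $H^s\to H^{s-2}$ is Hilbert--Schmidt and the embedding $H^6\to H^2$ is trace class. Multiplication by a function $\phi$ is the restriction of a block diagonal operator on $\bigoplus_XH^s(B(X,1))$. Therefore:
\begin{itemize}
\item from $\|\cdot\|_{m',s}$ to $\|\cdot\|_{mm',s-2}$, with $s=4,6$, it has Hilbert--Schmidt norm at most $C\|\phi\|_{m,6}$;
\item from $\|\cdot\|_{2,6}$ to $\|\cdot\|_{2,2}$ it has trace norm at most $C\|\phi\|_{1,6}$.
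\end{itemize}
The derivatives of $K_1$ are obtained by replacing $u$ with the first component of $\zeta$ or $\zeta''$. So (a) and (b) for $K_1$ follow from \eqref{zeta} and the boundedness of $\nabla S\cG$.

For $K_2$, let $\Theta$ denote $\Phi$ or $\Psi$. A derivative of $\Theta$ with one free argument is a sum of multiplication operators, each followed by one of the bounded operators $\cR\Pi$, $\cR\cG$, $S\Pi$. By \eqref{zeta}, $Dz$ is bounded into the norms with $s=6$. Hence
\[
Z_v:=D^2z[v,\cdot]=(1-D\Phi)^{-1}D^2\Phi[\zeta,Dz\,\cdot]
\]
has Hilbert--Schmidt norm at most $C\|v\|_m$ from $\|\cdot\|_{m'}$ to $\|\cdot\|_{mm',4}$. Since $DK_2[v]=D\Psi\,Z_v+D^2\Psi[\zeta,Dz\,\cdot]$, this proves (a). Next put
\[
Y_\Theta=D^3\Theta[\zeta,\zeta',Dz\,\cdot]+D^2\Theta[\zeta'',Dz\,\cdot]+D^2\Theta[\zeta,Z_{v'}\cdot]+D^2\Theta[\zeta',Z_v\cdot].
\]
Then $D^2K_2[v,v']=Y_\Psi+D\Psi\,(1-D\Phi)^{-1}Y_\Phi$. The first two terms of $Y_\Theta$ contain a multiplication by a function with $\|\phi\|_{1,6}\le C\|v\|_m\|v'\|_{1/m}$. Each of the last two is a product of two Hilbert--Schmidt operators, lowering $s$ from $6$ to $4$ and from $4$ to $2$. This proves (b).
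\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:convex}.} Take $\Omega_\e=u(\cO_\e)$, and combine \eqref{Fw} for $m\equiv1$ with Lemma \ref{lem:harm}. \qed

\section{Optimal fluctuations of the particle locations}\label{sec:fluct}

\subsection{Upper bounds}

Fix $X\ne Y$. Let $R=|X-Y|$, $W=p\cdot(u_X-u_Y)$ and $d(x)=\dist(x,\{X,Y\})$. Let $\tilde S$ be an even smooth compactly supported multiplier equal to $1$ on the support of $\hat\varphi$. For $u\in\cU$,
\begin{equation}\label{repr}
u_X-u_Y=\int(\nabla u)\,\kappa,\qquad\kappa=-\cG\tilde S(\delta_X-\delta_Y),\qquad
|\kappa|\le\frac C{1+d}\min\Big(1,\frac R{1+d}\Big).
\end{equation}
With $\Sigma_j=\{x:2^j\le1+d(x)<2^{j+1}\}$ for $j\ge0$, this gives
\begin{equation}\label{kappa}
\|\kappa\|_{L^2(\Sigma_j)}\le C\kappa_j,\qquad\kappa_j:=\min(1,2^{-j}R),\qquad\sum_j\kappa_j\le C\log(2R).
\end{equation}
Put $\ell(v)=p\cdot(v_X-v_Y)$ and $\varsigma^2=|p|^2\log(2R)$. By \eqref{Du} and \eqref{repr}, $W$ as a function of $w$ satisfies
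\begin{equation}\label{DW}
|DW\,v-\ell(v)|\le C\e\varsigma\|v\|\qquad\text{on }\cO_{C\e}.
\end{equation}
So $W$ is Lipschitz for the norm $\cA[v,v]^{1/2}$ with constant $\sigma+C\e\varsigma$, where $\sigma\le C\varsigma$ is defined in \eqref{sigma}.

By \eqref{convex} and the Bakry--\'Emery criterion \cite{BE}, the restriction of $e^{-\beta F_\beta}\rd w$ to any convex body in $\cO_{C\e}$ satisfies a logarithmic Sobolev inequality for this norm. A function with Lipschitz constant one then has Gaussian tails and variance governed by $(1+C\e+C\beta^{-1})/\beta$. In particular
\begin{equation}\label{upper}
\beta\var W\le\sigma^2+C(\e+\beta^{-1})\varsigma^2 .
\end{equation}

\noindent{\bf Proof of Corollary \ref{cor:rigid}.} The measure $\mu_{\Omega_\e}$ is invariant under lattice translations and $\sum_Xu_X=0$, so $\E u_X=0$. The first bound is the Gaussian tail of $W$. Using $\delta_X$ alone in \eqref{repr} shows that $u_X$ has Lipschitz constant $C\sqrt{\log N}$. The second bound follows by a union bound over $X$. \qed

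\medskip
The next lemma shows that \eqref{upper} applies to the box $\cK_\e$. We extend $T^{-1}$ by zero on constants.

\begin{lemma}\label{lem:box}
We have $\cK_\e\subset\cO_{C\e}$. Moreover $\|Tv\|_{\ell^2}\asymp\|v\|$, and $\|T^{-1}\xi\|_m\le C\|m\xi\|_{\ell^2}$ for every weight.
\end{lemma}

\begin{proof}
Let $K$ be one of the operators $\xi\mapsto\nabla T^{-1}\xi$ and $\xi\mapsto\Pi T^{-1}\xi$, from functions on $\Lambda_L$ to functions on $\T$. Its symbol has order $0$. This gives the weighted bound as in Lemma \ref{lem:ops}. The unweighted equivalence follows from Plancherel's identity.

Let $w\in\cK_\e$ and $\xi^{(r)}=\sum_{r_q=r}\xi_q\psi_q$. Then $|\xi^{(r)}|\le C\e r^{\gamma-1}$, and $\xi^{(r)}$ has mean zero on each dyadic square of side $r$. The kernel of $\Delta_jK$ is integrable and smooth on the scale $2^j$. Hence
\[
\|\Delta_jK\,Tw\|_{L^\infty}\le C\e\sum_rr^{\gamma-1}\min(1,2^{-j}r)\le C\e\,2^{(\gamma-1)j}.
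\]
Also $\|(1-S)K\,Tw\|_{L^\infty}\le C\e$. Summing over $j$ bounds $\Pi w$ and $\nabla w$, and \eqref{Besov} then bounds $[w]$.
\end{proof}

\subsection{The lower bound}

For the rest of the paper we work under the assumptions of Theorem \ref{thm:LP}, in the Euclidean coordinates $\xi=(\xi_q)$. Their law has density proportional to $e^{-\beta F_\beta}$ on a box, and $c\le D^2F_\beta\le C$. We first show that most coordinates stay far from the walls.

\begin{lemma}\label{lem:moment}
For each dyadic $r$ we have $\sum_{q:\,r_q=r}\E\,\xi_q^2\le CN/(\beta r^2)$.
\end{lemma}

\begin{proof}
Write $\xi=\xi'+\xi''$, where $\xi'$ collects the coordinates with $r_q\ge r$. Then $\xi'$ lies in the space of mean zero functions that are constant on dyadic squares of side $r/2$. This space has dimension at most $8N/r^2$. Define $F'(\xi')$ by $e^{-\beta F'(\xi')}=\int e^{-\beta F_\beta(\xi'+\xi'')}\rd\xi''$, with $\xi''$ in its box. By Pr\'ekopa's theorem (see \cite{BL}), $D^2F'\ge c$.

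The function $F_\beta$ and the box for $\xi''$ are invariant under translations by $(r/2)\Lambda$. So $\nabla F'(0)$ is invariant under these translations. It is therefore constant, and it vanishes because it has mean zero. Thus $\xi'\cdot\nabla F'\ge c|\xi'|^2$. The flux of $\xi'e^{-\beta F'}$ out of the box for $\xi'$ is nonnegative. By the divergence theorem, $\beta\,\E[\xi'\cdot\nabla F']\le8N/r^2$.
\end{proof}

The next argument is the classical inequality of Mermin \cite{Mer}, with a deformation that vanishes on the walls.

\begin{proposition}\label{prop:lower}
With $Y=X+Z$, we have $\dfrac\beta N\displaystyle\sum_X\var W_X\ge\sigma^2-C\delta\varsigma^2$.
\end{proposition}

\begin{proof}
Let $t=\cA^{-1}\ell$, written in the coordinates $\xi$. Then $\ell(t)=\cA[t,t]=\sigma^2$ and $|t|\le C\varsigma$. Take a smooth $\vartheta:[-1,1]\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes at $\pm1$. Put
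\[
V_q=t_q\,\vartheta\big(\xi_q/(\e r_q^\gamma)\big),\qquad\Xi=\beta V\cdot\nabla F_\beta-\dv V .
\]
Integration by parts produces no boundary terms, and it gives
\[
\E\,\Xi=0,\qquad\E[\Xi W]=\E[V\cdot\nabla W],\qquad
\E\,\Xi^2=\E\Big[\beta D^2F_\beta[V,V]+\sum_q(\partial_qV_q)^2\Big].
\]
We have $\var W\ge2\beta^{-1}\E[\Xi W]-\beta^{-2}\E\,\Xi^2$. Also $|V|\le|t|$ and $\sum_q(\partial_qV_q)^2\le C\varsigma^2\e^{-2}$. By \eqref{convex} and \eqref{DW},
\[
\beta\var W\ge\sigma^2-C\delta\varsigma^2-C\varsigma\big(\E|V-t|^2\big)^{1/2},\qquad
|V-t|^2\le\frac4{\e^2}\sum_qt_q^2\xi_q^2 .
\]
When $X$ varies, the function $\sum_qt_q\psi_q$ is translated. Hence the average of $t_q^2$ over $X$ is the same for all Haar functions that are translates of one another. By Lemma \ref{lem:moment}, the average of $\E|V-t|^2$ over $X$ is at most $C\varsigma^2/(\e^2\beta)\le C\delta^2\varsigma^2$.
\end{proof}

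\section{Decay of the Bragg correlations}\label{sec:bragg}

In this section we show that the variance determines the characteristic function to leading order, uniformly in the distance.

\begin{proposition}\label{prop:char}
For all $X\ne Y$ and $|p|\le c\sqrt\beta$,
\[
\E\,e^{\ii W}=\exp\Big(\ii\,\E W-\tfrac12\var W+O\big(|p|^3\beta^{-3/2}\log(2R)\big)\Big).
\]
\end{proposition}

\subsection{Decoupling of the scales}

By \eqref{repr}, $W=\sum_jW^j$ with $W^j=p\cdot\int_{\Sigma_j}(\nabla u)\kappa$. Let $P_j$ be the orthogonal projection on the span of those $\psi_q$ for which
\[
2^j\le r_q+\dist(\operatorname{supp}\psi_q,\{X,Y\})<2^{j+1}.
\]

\begin{lemma}\label{lem:decay}
At every point of the box, with derivatives taken in $\xi$,
\[
\|P_j\,D^2F_\beta\,P_k\|\le C2^{-|j-k|/2},\qquad|P_k\nabla W^j|\le C|p|\,\kappa_j\,2^{-|j-k|/2}.
\]
\end{lemma}

\begin{proof}
Consider the Hessian $D^2F_\beta$ as an operator on $\ell^2(\Lambda_L)$, and the operator $\nabla Du\,T^{-1}$ from $\ell^2(\Lambda_L)$ to $L^2(\T)$. By Proposition \ref{prop:weighted} and Lemma \ref{lem:box}, both are bounded with any weight. An operator that is bounded with each of two weights is bounded with their maximum. It is also bounded with their minimum, as one sees by splitting the input according to which weight is smaller. So both operators are bounded with the factors $(1+d)^{\pm1/2}$.

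We claim that $\|\mathbf 1_{\Sigma_k}P_j\|\le C2^{-|j-k|}$. For $k>j+C$ this operator is zero. For $k<j-C$, only boundedly many Haar functions in the range of $P_j$ meet $\Sigma_k$. Each of them is bounded by $C2^{-j}$, and $\Sigma_k$ contains $O(4^k)$ sites. This proves the claim. By Schur's test,
\[
\|(1+d)^{\pm1/2}\xi\|_{\ell^2}^2\asymp\sum_j2^{\pm j}|P_j\xi|^2 .
\]
The first bound follows, and the second follows in the same way with \eqref{kappa}.
\end{proof}

Let $\xi(t)$ solve
\[
\rd\xi=-\nabla F_\beta(\xi)\,\rd t+\sqrt{2/\beta}\,\rd B,\qquad\xi(0)=0,
\]
with normal reflection at the walls of the box. The equation has a unique solution for every continuous path $B$ \cite{Tan}. When $B$ is a Brownian motion, the law of $\xi(t)$ converges to our measure as $t\to\infty$. The processes $B_k=P_kB$ are independent.

\begin{lemma}\label{lem:lip}
There is $b\in(0,\frac14)$ such that, for all $t$, replacing $B_k$ by $B_k+h$ changes $W^j(\xi(t))$ by at most
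\[
C|p|\beta^{-1/2}\,\kappa_j\,2^{-b|j-k|}\,\|\dot h\|_{L^2(0,t)}.
\]
\end{lemma}

\begin{proof}
Let $\omega=\sum_j2^{b|j-k|}P_j$. By Lemma \ref{lem:decay} and Schur's test,
\[
\|\omega\,D^2F_\beta\,\omega^{-1}-D^2F_\beta\|\le C\sum_{l\ge0}(2^{bl}-1)2^{-l/2}\le Cb .
\]
For small $b$ we thus have $\omega^2v\cdot D^2F_\beta\,v\ge c|\omega v|^2$ for all $v$. Let $v(t)$ be the difference of the two solutions. The reflection never increases $|v_q|$, and $\omega$ is diagonal in the coordinates $\xi_q$. Since $\omega\dot h=\dot h$,
\[
\tfrac12\,\rd|\omega v|^2\le\Big(-c|\omega v|^2+\sqrt{2/\beta}\,|\omega v|\,|\dot h|\Big)\rd t\le C\beta^{-1}|\dot h|^2\,\rd t .
\]
Hence $|P_lv(t)|\le C\beta^{-1/2}2^{-b|l-k|}\|\dot h\|_{L^2}$. The second bound of Lemma \ref{lem:decay} concludes the proof.
\end{proof}

\subsection{Expansion along the scales}

\begin{lemma}\label{lem:chain}
Let $(B_k)$ be finitely many independent Brownian motions indexed by integers. Let $W=\sum_jW^j$ be a finite sum of bounded real functionals of them. Suppose that $W^j$ is Lipschitz in $B_k$, for the Cameron--Martin norm, with constant $\lambda\kappa_j2^{-b|j-k|}$, where $0\le\kappa_j\le1$. If $\lambda$ is small enough in terms of $b$, then
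\[
\E\,e^{\ii W}=\exp\Big(\ii\,\E W-\tfrac12\var W+O_b\Big(\lambda^3\sum_j\kappa_j\Big)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\E W^j=0$. Let $\mathcal F_{j,l}$ be generated by the $B_k$ with $k\in I_{j,l}=[j-l,j+l]$, and let $\mathcal F_{j,-1}$ be trivial. Then $W$ is the finite sum of the variables
\[
W_{j,l}=\E[W^j\mid\mathcal F_{j,l}]-\E[W^j\mid\mathcal F_{j,l-1}],\qquad l\ge0 .
\]
Given $\mathcal F_{j,l-1}$, the variable $W_{j,l}$ is centered and Lipschitz with constant $2\lambda\kappa_j2^{-bl}$. By Gaussian concentration it is sub-Gaussian with this parameter.

Let $a\in(0,1)$ be a small constant, and let $\tau\in\mathbb C$ satisfy $|\tau|\le a/\lambda$. Put $f_{j,l}=e^{\tau W_{j,l}}-1$ and $s_l=4(l+1)^3$. Then
\[
\|f_{j,l}\|_{L^{s_l}}\le\epsilon_{j,l}:=C_b\,a\,\kappa_j2^{-bl/2}.
\]
For each $k$, the sum of $1/s_l$ over all $(j,l)$ with $k\in I_{j,l}$ is less than one. Finner's generalized H\"older inequality \cite{Fin} states that, under this condition,
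\[
\E\prod_{(j,l)\in\Gamma}|f_{j,l}|\le\prod_{(j,l)\in\Gamma}\|f_{j,l}\|_{L^{s_l}}
\]
for every set $\Gamma$ of indices.

Expand $\E e^{\tau W}=\E\prod(1+f_{j,l})$. Group the selected indices into polymers $\Gamma$, which are the connected components under overlap of the intervals $I_{j,l}$. By independence we obtain a hard core polymer gas with activities $\mathsf z(\Gamma)=\E\prod_\Gamma f_{j,l}$. Put $b'=b/20$ and $\mathsf a(\Gamma)=b'\sum_{\Gamma}(2l+1)$. If $a$ is small in terms of $b$, then for all $k$
\[
\sum_{(j,l):\,k\in I_{j,l}}\epsilon_{j,l}\,e^{2b'(2l+1)}\le b'.
\]
Summing over spanning trees, generation by generation, gives
\[
\sum_{\Gamma\ni(j,l)}|\mathsf z(\Gamma)|e^{\mathsf a(\Gamma)}\le\epsilon_{j,l}\,e^{2b'(2l+1)} .
\]
So the sum of $|\mathsf z(\Gamma)|e^{\mathsf a(\Gamma)}$ over the polymers that meet a given polymer $\Gamma'$ is at most $\mathsf a(\Gamma')$. This is the convergence criterion of Koteck\'y and Preiss \cite{KP}; see also \cite[Theorem 5.4]{FV}. It implies that $\log\E e^{\tau W}$ is analytic for $|\tau|<a/\lambda$, with
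\[
|\log\E\, e^{\tau W}|\le\sum_\Gamma|\mathsf z(\Gamma)|e^{\mathsf a(\Gamma)}\le C_b\sum_j\kappa_j .
\]
For $\lambda\le a/2$, Cauchy's estimate bounds the Taylor remainder of third order at $\tau=\ii$ by $C_b\lambda^3\sum_j\kappa_j$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:char}.} By Lemma \ref{lem:lip}, we may apply Lemma \ref{lem:chain} to $W(\xi(t))$ with $\lambda=C|p|\beta^{-1/2}$. Use \eqref{kappa} and let $t\to\infty$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:LP}.} By \eqref{sigma}, $\sigma^2/\beta=2\eta(\log R+O(1))$. So \eqref{upper} gives the variance bound in (i). By Proposition \ref{prop:lower}, the average over $X$ of the deficit in this bound is at most $C\eta(\delta\log R+1)$. Markov's inequality gives the variance bound in (ii).

Since $\delta\ge2\beta^{-1/4}$ and $|p|\le\beta^{1/4}$, we have $|p|^3\beta^{-3/2}\le C\delta\eta$ and $\eta\le\delta^2$. Proposition \ref{prop:char} therefore yields
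\[
\log\big|\E\,e^{\ii W_X}\big|=-\tfrac12\var W_X+O\big(\delta\eta\log(2R)\big).
\]
Both bounds on the characteristic function follow when $\delta_0$ is small.

Finally, let $X$ be as in (ii), so that $\var W_X$ is of order $\log R$ for large $R$. Apply Proposition \ref{prop:char} with $p$ replaced by $tp/\sqrt{\var W_X}$, for fixed $t\in\R$. The error is $O((\log R)^{-1/2})$, which proves the central limit theorem. \qed

\end{document}
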